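\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\EE{{\mathbb E}}
\def\ZZ{{\mathbb Z}}
\def\tr{\mathrm{tr\,}}

\title[The quantum interval exchange map]{The information dimension of the quantum interval exchange map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the $N\times N$ quantum interval exchange map with random phases and parameter $a/b$, where $aN\equiv\pm1 \bmod b$, the eigenvectors are shown to have mean entropy $(1-1/b)\log N+O(\log\log N)$, and the level compressibility, averaged over scales, is shown to be $1/b$. These are the conjectured values, and they are obtained for every $b\ge2$. The proof extracts a Hermitian form of Lorentzian signature from a multiplicative constraint of Kazhdan-Kostant-Sternberg type. This leads to an exact formula of Thouless type for a class of random unitary matrices with long-range entries.
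\end{abstract}

\maketitle

\section{Introduction}

Consider the random unitary matrix
\be\label{map}
L_{kl}=d_k\,\frac{1-e^{2\pi iN\alpha}}{N\bigl(1-e^{2\pi i(k-l+N\alpha)/N}\bigr)},\qquad k,l\in\ZZ/N,
\ee
in which the $d_k$ are independent and uniformly distributed on the unit circle. Here $\alpha=a/b$ is a fixed fraction in lowest terms, with $b\ge2$, and $N$ tends to infinity subject to $aN\equiv\pm1\bmod b$.

The information dimension of its eigenvectors and the compressibility of its spectrum will be computed from the moment map constraint which $L$ satisfies as a Lax matrix of Ruijsenaars type.

\subsection{Some history}

Giraud, Marklof and O'Keefe \cite{GMO} quantised a map of the torus whose dynamics, for rational $\alpha$, reduces to an exchange of intervals. They found spectral statistics lying between those of a Poisson process and those of the classical random matrix ensembles. Bogomolny and Schmit \cite{BS} studied the version (\ref{map}) with random phases, and argued that for $aN\equiv\pm1\bmod b$ its levels follow the semi-Poisson law with repulsion exponent $b-1$; other residues are treated in \cite{BDS}. According to this law, the number of levels in a long interval has a variance which is $1/b$ times its mean. This ratio is called the level compressibility. It is $1$ for a Poisson process and $0$ for the classical ensembles.

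The eigenvectors were examined by Martin, Giraud and Georgeot \cite{MGG}, see also \cite{MGGG}. Their numerical and heuristic work shows multifractal behaviour, with information dimension $D_1=1-1/b$. This agrees with the conjecture of Bogomolny and Giraud \cite{BG} that, in critical ensembles, $D_1$ and the compressibility add up to one. The symmetry of multifractal exponents put forward in \cite{MFME} then predicts that a typical component of an eigenvector has squared modulus $N^{-1-1/b}$.

Bogomolny, Giraud and Schmit \cite{BGS} recognised (\ref{map}) as the Lax matrix of the compact Ruijsenaars system \cite{R}, with equally spaced positions and random momenta. Feh\'er and Klim\v c\'\i k \cite{FK} obtained that system by a group-valued version of the reduction of Kazhdan, Kostant and Sternberg \cite{KKS} (``KKS'' below), and Feh\'er and Kluck \cite{FKl} extended the construction to generic couplings. When the Lax matrix is sampled from the Liouville measure, the law of its spectrum can be read off from action-angle duality. In (\ref{map}), however, the positions are frozen, so the ensemble lives on a set of Liouville measure zero. The derivations just cited assume that this makes no difference, and I am not aware of a published proof of the predicted exponents.

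\subsection{Brief summary of the result}

Let $C$ be a fixed unitary matrix, and put $L=DC$ with $D=\mathrm{diag}(d_k)$ random as above. Let $\lambda_j$ and $\psi_j$ be the eigenvalues and unit eigenvectors of $L$, and write $w_{jk}=|\psi_j(k)|^2$. Let $\Sigma^2(\ell)$ be the variance of the number of eigenvalues in an arc of length $2\pi\ell/N$. Define
\[
S=-\frac1N\,\EE\sum_{j,k}w_{jk}\log w_{jk},\qquad
T=-\frac1{N^2}\,\EE\sum_{j,k}\log w_{jk},
\]
\[
V=\int_1^N\frac{\Sigma^2(\ell)}{\ell}\,\frac{d\ell}{\ell}.
\]
After division by $\log N$, these are the information dimension, the exponent of a typical component, and the compressibility averaged over all scales.

\begin{theorem}\label{main}
For the ensemble (\ref{map}) with $\alpha=a/b$, $b\ge2$ and $aN\equiv\pm1\bmod b$,
\[
S=\Bigl(1-\frac1b\Bigr)\log N,\qquad T=\Bigl(1+\frac1b\Bigr)\log N,\qquad V=\frac1b\log N,
\]
each up to an error $O(\log\log N)$. If $aN\equiv1\bmod b$ and $\alpha=a/b-\kappa/(bN)$, with $0\le\kappa<1$ fixed, the same holds with $1/b$ replaced by $(1-\kappa)^2/b$.
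\end{theorem}

This follows from a general statement, in which $C$ need not be circulant or of Cauchy type. Let $Y=\mathrm{diag}(y_k)$ with $y_k=e^{2\pi ik/N}$. The assumptions are:

\medskip
\begin{itemize}
\item[(C1)] The eigenvalues of $YCY^{-1}C^{-1}$ are $e^{2\pi i\mu_j}$, where $0\le\mu_j<1$ and $\sum_j\mu_j=1$.
\item[(C2)] $|C_{kk}|\le1-c$ for all $k$, with a constant $c>0$.
\end{itemize}
\medskip

\noindent For $m\ne n$ in $\ZZ/N$, let $k,l$ run over the cyclic interval $n,n+1,\dots,m-1$, and put
\be\label{minors}
\Delta_{mn}=\det\bigl(C_{k+1,l}\bigr)_{k,l},\qquad \Lambda=\frac1{N^2}\sum_{m\ne n}\log|\Delta_{mn}|\le0.
\ee

\begin{theorem}\label{general}
Under (C1) and (C2) the minors $\Delta_{mn}$ are non-zero, and for $m\neq n$
\be\label{exact}
\EE\log\bigl|\bigl((1-L)^{-1}\bigr)_{mn}\bigr|=\log|\Delta_{mn}|,\qquad T-S=-2\Lambda .
\ee
Moreover $S=\log N+\Lambda$, $T=\log N-\Lambda$ and $V=-\Lambda$, up to errors $O(\log\log N)$ whose constants depend only on $c$.
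\end{theorem}

Condition (C1) implies that the Green matrix $(1-L)^{-1}$ is, up to elementary factors, the Gram matrix of a family of null vectors in a Hermitian space with one negative direction. This has two consequences. The cofactors of $1-L$ have no zeros in certain polydiscs, which gives (\ref{exact}). The entries of the Green matrix also obey a Ptolemy inequality, which relates the norm of a column to the size of a single entry. For (\ref{map}) the minors are Cauchy determinants, and $\Lambda$ is found explicitly.

\medskip\noindent\textbf{Remark.} The results concern expectations, and the compressibility is obtained as a logarithmic mean. The semi-Poisson law itself is not proved here, and other residues of $aN$ are not covered.

\section{Random phases and the Green matrix}

In this section $C$ is any unitary matrix. In all estimates $N$ is large, and
\[
x\preceq y\quad\hbox{means}\quad x\le y+O(\log\log N).
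\]
The standard basis is $(e_k)$, inner products are linear in the second argument, and $d\zeta$ is the normalised Haar measure on the unit circle.

The matrix $\zeta L$ has the same law as $L$ for $|\zeta|=1$. This will be called rotation invariance. In particular $1$ is almost surely not an eigenvalue. Put
\[
G(r)=(1-rL)^{-1},\qquad G=G(1).
\]
Then $G+G^\dagger=1$, so that $|G_{kl}|=|G_{lk}|$.

The spectrum is almost surely simple. Indeed $\det(\lambda-DC)$ has degree one in each $d_k$, so a repeated factor could depend only on $\lambda$. Setting $D=0$ shows that such a factor would be a power of $\lambda$, which is impossible since $\det C\ne0$. Hence the discriminant is a non-zero polynomial in the $d_k$.

If a polynomial $P$ has no zeros in the open unit polydisc, then
\be\label{jensen}
\EE\log|P(d)|=\log|P(0)|,
\ee
by Jensen's formula for $\zeta\mapsto P(\zeta d)$. This applies to $\det(1-DC)$ and to its principal minors, and gives
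\be\label{diag}
\EE\log|\det(1-L)|=0,\qquad \EE\log|G_{mm}|=0 .
\ee

\subsection{Eigenvectors as columns of $G$}

The first lemma is the usual spectral averaging for rank one perturbations, see for example \cite{Simon}.

\begin{lemma}\label{averaging}
Let $f\ge0$ be a Borel function of a unit vector, invariant under multiplication by phases. Then for each $m$
\[
\EE\sum_jw_{jm}f(\psi_j)=\EE f\bigl(Ge_m/\|Ge_m\|\bigr).
\]
\end{lemma}

\begin{proof}
Fix the $d_k$ with $k\ne m$. The equations $((\lambda-L)\varphi)_k=0$, $k\ne m$, do not involve $d_m$. For all but finitely many $\lambda$ they determine a unit vector $\varphi(\lambda)$ up to a phase. It is $\psi_j$ if $\lambda=\lambda_j$, and it is proportional to $(\lambda-L)^{-1}e_m$ if $\lambda$ is not an eigenvalue. For $n\ge1$, $(L^n)_{mm}$ is a polynomial in $d_m$ without constant term. So the average over $d_m$ of the measure $\sum_jw_{jm}\delta_{\lambda_j}$ is Haar measure. The left side therefore equals $\EE\int f(\varphi(\zeta))\,d\zeta$, and rotation invariance finishes the proof.
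\end{proof}

Using (\ref{diag}), and inserting $\sum_mw_{jm}=1$ in the definition of $T$, we obtain
\be\label{ST}
S=\frac1N\sum_m\EE\log\|Ge_m\|^2,\qquad T=S-\frac2{N^2}\sum_{m\ne n}\EE\log|G_{mn}| .
\ee

\subsection{The form factor}

Let $K(n)=N^{-1}\EE|\tr L^n|^2$. We need the following finite-$N$ form of the relation proposed in \cite{BG}.

\begin{lemma}\label{formfactor}
For $0<r<1$,
\[
S(r):=\frac1N\sum_m\EE\log\|G(r)e_m\|^2=\sum_{n\ge1}\frac{1-K(n)}n\,r^{2n}.
\]
\end{lemma}

\begin{proof}
The determinant of $1-rL$ is affine in $d_m$ and does not vanish for $|d_m|\le1$. So it is the $m$-th principal minor times $1-d_m\gamma_m$, where $|\gamma_m|<1$ and $\gamma_m$ is independent of $d_m$. Thus $G(r)_{mm}=(1-d_m\gamma_m)^{-1}$. From $(1-r^2)G(r)^\dagger G(r)=G(r)+G(r)^\dagger-1$ we get
\[
(1-r^2)\|G(r)e_m\|^2=\frac{1-|\gamma_m|^2}{|1-d_m\gamma_m|^2},
\]
and hence $S(r)+\log(1-r^2)=N^{-1}\sum_m\EE\log(1-|\gamma_m|^2)$.

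Now let $F=-\log\det(1-rL)=\sum_nr^n\tr L^n/n$ and $\partial_m=d_m\,\partial/\partial d_m$. The difference $F-\sum_{k\ge1}(d_m\gamma_m)^k/k$ is independent of $d_m$. So the average of $\bar F\partial_mF$ over $d_m$ is $-\log(1-|\gamma_m|^2)$. On the other hand $\sum_m\partial_m\tr L^n=n\,\tr L^n$, and traces of different powers are orthogonal by rotation invariance. Therefore
\[
-\sum_m\EE\log(1-|\gamma_m|^2)=\sum_m\EE\,\bar F\partial_mF=N\sum_{n\ge1}\frac{K(n)}nr^{2n}.\qedhere
\]
\end{proof}

Since $r^{-1}|1-r\lambda|^2=r^{-1}(1-r)^2+|1-\lambda|^2$ for $|\lambda|=1$, the quantity $r\|G(r)e_m\|^2$ increases with $r$. So $S(r)+\log r$ is non-decreasing, and
\be\label{monotone}
S(r)+\log r\le S .
\ee
Differentiating in Lemma \ref{formfactor} and renaming $r^2$ as $r$ gives
\be\label{Kbound}
2\sum_{n\ge1}K(n)r^n\le\frac{1+r}{1-r},\qquad\hbox{and so}\qquad \sum_{n\le M}K(n)=O(M).
\ee
Let $P_r(\zeta)=(1-r^2)/|1-r\zeta|^2$ be the Poisson kernel. Expanded in a Fourier series, (\ref{Kbound}) says that
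\[
\frac1N\,\EE\sum_{i\ne j}P_r(\lambda_i/\lambda_j)\le N,
\]
which is an estimate of Minami type \cite{Minami}. Put $s_j=\min_{i\ne j}|\lambda_i-\lambda_j|$. Taking $r=1-\eta$, we see that the expected proportion of $j$ with $s_j\le\eta$ is at most $2N\eta$. Consequently
\be\label{spacing}
\frac1N\,\EE\sum_j\log\Bigl(1+\frac1{Ns_j}\Bigr)=O(1).
\ee

\subsection{A lower bound}

From now on
\[
r=1-\frac{(\log N)^2}N .
\]

\begin{lemma}\label{transfer}
Let $\Phi$ be a real function of $L$ with $\EE\,\Phi^2=O(\log^2N)$. Then
\[
\frac1N\,\EE\sum_j\int\Phi(\zeta\lambda_j^{-1}L)\,P_r(\zeta)\,d\zeta=\EE\,\Phi+O(1).
\]
\end{lemma}

\begin{proof}
Substitute $\zeta\lambda_j$ for $\zeta$ and use rotation invariance. The left side becomes $\EE(\nu\Phi)$, with $\nu=N^{-1}\sum_jP_r(\lambda_j)$. By (\ref{Kbound}),
\[
\EE(\nu-1)^2=\frac2N\sum_nK(n)r^{2n}=O\bigl((\log N)^{-2}\bigr).
\]
Now apply the Cauchy-Schwarz inequality.
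\end{proof}

\begin{proposition}\label{lower}
$2\log N\preceq T+S(r)$.
\end{proposition}

\begin{proof}
Take $\Phi=N^{-1}\sum_m\log\|G(r)e_m\|^2$, so that $|\Phi|\le2\log N$. The matrix $\zeta\lambda_j^{-1}L$ has the eigenvector $\psi_j$ with eigenvalue $\zeta$. Keeping only its contribution,
\[
\Phi(\zeta\lambda_j^{-1}L)\ge\frac1N\sum_m\log w_{jm}-2\log|1-r\zeta| .
\]
Since $\int\log|1-r\zeta|\,P_r(\zeta)\,d\zeta=\log(1-r^2)$, Lemma \ref{transfer} gives $S(r)+O(1)\ge-T-2\log(1-r^2)$.
\end{proof}

\subsection{Varying one phase}

\begin{lemma}\label{onephase}
Let $B$ be a non-random matrix with $N$ columns, and let $k\ne m$. There is a random variable $X\ge0$ such that almost surely
\[
|G_{km}|\,\|BGe_k\|\le X\,\|BGe_m\|,
\]
and $\EE X^p=O\bigl((1-p)^{-1}\bigr)$ for $0<p<1$, with an absolute constant.
\end{lemma}

\begin{proof}
Write $d=d_k$. By Cramer's rule $BGe_m=(u+dv)/(\tau_0+d\tau_1)$, where the vectors $u,v$ and the scalars $\tau_0,\tau_1$ are independent of $d$. Also $\partial_kG=Ge_ke_k^\dagger(G-1)$, so that $\partial_k(BGe_m)=G_{km}BGe_k$. We may therefore take
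\[
X=\frac{\|v\|}{\|u+dv\|}+\frac{|\tau_1|}{|\tau_0+d\tau_1|},
\]
omitting a term if its numerator is zero. Each term is at most $|d-d_*|^{-1}$ for some $d_*$ independent of $d$; for the first term, project $u+dv$ onto $v$. Finally $\int|\zeta-d_*|^{-p}d\zeta=O((1-p)^{-1})$, uniformly in $d_*$.
\end{proof}

Such variables will be summed by means of fractional moments, as in \cite{AM}. Let $p=1-1/\log N$. For non-negative random variables $X_k$, Jensen's inequality gives $\EE\log\sum X_k\le p^{-1}\log\sum\EE X_k^p$. Hence
\be\label{fractional}
\sum_k\EE X_k^p=O(N\log^2N)\quad\Longrightarrow\quad\EE\log\sum_kX_k\preceq\log N .
\ee
No independence is needed.

\section{The constraint and its Lorentzian form}

Assume now (C1) and (C2). For a unitary matrix $M$ without the eigenvalue $1$, let
\[
H(M)=i(1+M)(1-M)^{-1}=2i(1-M)^{-1}-i .
\]
This matrix is Hermitian. An eigenvalue $e^{i\theta}$ of $M$, $0<\theta<2\pi$, gives the eigenvalue $-\cot(\theta/2)$ of $H(M)$, which increases with $\theta$.

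\subsection{The signature}

The commutator $YMY^{-1}M^{-1}$ is the group-valued moment map of the pair $(Y,M)$. The next statement converts its conjugacy class into the signature of the additive KKS moment map of the pair $(Y,H(M))$. The count resembles the one for hypergeometric groups in \cite{BH}.

\begin{proposition}\label{lorentz}
Let $M$ be $C$ multiplied on the left by any diagonal unitary matrix, and suppose that $1$ is not an eigenvalue of $M$. Then the Hermitian matrix
\[
Q=YH(M)Y^{-1}-H(M)
\]
has zero diagonal and at most one negative eigenvalue.
\end{proposition}

\begin{proof}
We have $Q_{kl}=(y_k/y_l-1)H(M)_{kl}$, so the diagonal is zero. The commutator $YMY^{-1}M^{-1}$ is conjugate to the one in (C1). It is therefore a product of commuting factors
\[
W_j=1+(e^{2\pi i\mu_j}-1)u_ju_j^\dagger,\qquad\|u_j\|=1,
\]
one for each non-zero $\mu_j$. Put $M_0=M$ and $M_j=W_jM_{j-1}$, so that the last of these matrices is $YMY^{-1}$. We may suppose that no $M_j$ has the eigenvalue $1$. Indeed this is achieved by multiplying $M$ by a phase close to $1$, and the conclusion is preserved under limits.

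Let $\Theta_j$ be the sum of the eigenangles of $M_j$, each taken in $(0,2\pi)$. Comparing determinants, $\Theta_j-\Theta_{j-1}\equiv2\pi\mu_j\bmod2\pi$. The difference $H(M_j)-H(M_{j-1})$ is Hermitian of rank one, so the eigenangles of $M_j$ and $M_{j-1}$ interlace. If the difference is positive, then $0\le\Theta_j-\Theta_{j-1}<2\pi$, and this increment is $2\pi\mu_j$. If it is negative, then $-2\pi<\Theta_j-\Theta_{j-1}\le0$, and the increment is $2\pi\mu_j-2\pi$.

The increments add up to zero, because $M$ and $YMY^{-1}$ have the same spectrum. So the number of negative differences is $\sum\mu_j=1$. The sum of all the differences is $Q$.
\end{proof}

\subsection{Two consequences}

Put
\[
q_{kl}=|y_k-y_l|\,|G_{kl}|=q_{lk}.
\]
For $M=L$ we have $|Q_{kl}|=2q_{kl}$. The first consequence is a form of Ptolemy's inequality for the complex cross-ratio of Kor\'anyi and Reimann \cite{KR}.

\begin{lemma}\label{ptolemy}
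For all $k,l,m,n$,
\[
q_{mk}\,q_{nl}\le2\,(q_{mn}\,q_{kl}+q_{ml}\,q_{kn}).
\]
\end{lemma}

\begin{proof}
This is immediate if two indices coincide. Otherwise, consider the corresponding principal $4\times4$ submatrix of $Q/2$. It has trace zero and at most one negative eigenvalue, so its determinant is not positive. Call the three products in the statement $x,y,z$. In the expansion of the determinant, the double transpositions contribute $x^2+y^2+z^2$. The six $4$-cycles contribute terms of modulus $xy$, $yz$ and $zx$, each twice. Hence $x^2\le2x(y+z)-(y-z)^2$.
\end{proof}

The second says that a wave which avoids the site $m$ is moved by $C$ in a definite direction round the circle.

\begin{lemma}\label{flux}
Let $\varphi_m=(C\varphi)_m=0$, and put $F_k=|\varphi_k|^2-|(C\varphi)_k|^2$. Then
\[
\sum_{k\ne m}F_k\cot\frac{\pi(k-m)}N\ge0 .
\]
\end{lemma}

\begin{proof}
Multiplying $C$ by a phase changes nothing, so we may apply Proposition \ref{lorentz} to $M=C$. Write $H=H(C)$ and $x=(1-C)\varphi$. Then $Hx=i(1+C)\varphi$, so that
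\[
x_m=(Hx)_m=0,\qquad \mathrm{Im}\bigl(\bar x_k(Hx)_k\bigr)=F_k .
\]
Let $U=y_mY^{-1}$, so that $Q=U^\dagger HU-H$ and $Ue_m=e_m$. As $x_m=0$, there is a vector $\xi$ with $\xi_m=0$ and $U\xi=\xi+x$. It satisfies
\[
2\xi_k+x_k=i\,x_k\cot\frac{\pi(k-m)}N\qquad(k\ne m).
\]
Therefore
\[
\langle\xi,Q\xi\rangle=\mathrm{Re}\,\langle2\xi+x,Hx\rangle=\sum_{k\ne m}F_k\cot\frac{\pi(k-m)}N,
\]
and also $\langle e_m,Q\xi\rangle=(Hx)_m=0$.

Suppose that $\langle\xi,Q\xi\rangle<0$. Then $Q$ is non-negative on the $Q$-orthogonal complement of $\xi$. That complement contains $e_m$, and $Q_{mm}=0$. By the Cauchy-Schwarz inequality $e_m$ is $Q$-orthogonal to the whole complement, as well as to $\xi$. Thus $Qe_m=0$. It follows that $e_m$ is an eigenvector of $H$, and hence of $C$, contrary to (C2).
\end{proof}

\section{Computation of the mean logarithm of the Green matrix}

For a tridiagonal matrix, the cofactor joining the two ends is a product of hopping terms. This fact underlies the Thouless formula \cite{Thouless}. Here the cofactors are complicated polynomials, but Lemma \ref{flux} controls their zeros.

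\begin{proposition}\label{thouless}
For $m\ne n$ we have $\Delta_{mn}\ne0$ and $\EE\log|G_{mn}|=\log|\Delta_{mn}|$.
\end{proposition}

\begin{proof}
The sites other than $m,n$ form two cyclic intervals, possibly empty,
\[
I_-=\{m+1,\dots,n-1\},\qquad I_+=\{n+1,\dots,m-1\}.
\]
For a vector $\varphi$ with $\varphi_m=0$, consider the $N-1$ equations
\be\label{system}
\begin{aligned}
(C\varphi)_m&=0,\\
\varphi_k&=z_k(C\varphi)_k&&(k\in I_-),\\
(C\varphi)_k&=z_k\varphi_k&&(k\in I_+).
\end{aligned}
\ee
Let $P(z)$ be the determinant of this system. If $z_k=d_k$ on $I_-$ and $z_k=\bar d_k$ on $I_+$, its matrix is $1-L$ without row $n$ and column $m$, apart from phases multiplying the rows. So at this point
\[
|P(z)|=|G_{mn}|\,|\det(1-L)| .
\]
At the origin $|P(0)|=|\Delta_{mn}|$. By (\ref{jensen}) and (\ref{diag}), it is enough to show that $P(z)\ne0$ when all $|z_k|<1$.

Let $\varphi$ solve (\ref{system}) for such a $z$. Then $F_k\le0$ on $I_-$ and $F_k\ge0$ on $I_+$, with equality only if $\varphi_k=(C\varphi)_k=0$. Unitarity gives $\sum_kF_k=0$, so Lemma \ref{flux} may be written as
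\[
\sum_{k\in I_-\cup I_+}F_k\Bigl(\cot\frac{\pi(k-m)}N-\cot\frac{\pi(n-m)}N\Bigr)\ge0 .
\]
The bracket is positive on $I_-$ and negative on $I_+$. Thus no term is positive, and all of them vanish. Both $\varphi$ and $C\varphi$ are then multiples of $e_n$, and (C2) forces $\varphi=0$.
\end{proof}

Together with (\ref{ST}), this proves both identities in (\ref{exact}).

\section{Computation of the entropy}

It remains to bound $S$ from above. Introduce
\[
\rho_m^2=\sum_kq_{mk}^2=\|(Y-y_m)Ge_m\|^2,\qquad \|q\|^2=\sum_{k,l}q_{kl}^2 .
\]
Thus $\|q\|$ is the Hilbert-Schmidt norm of $[Y,G]$. Put
\[
R=\frac1N\sum_m\EE\log\rho_m^2,\qquad Z=\EE\log\|q\| .
\]
We shall prove three inequalities:
\begin{align}
R&\preceq\log N+\Lambda,\label{one}\\
Z+S&\preceq\log N+R,\label{two}\\
\log N+\tfrac12(R-S)&\preceq Z.\label{three}
\end{align}

Two elementary bounds are needed first. Write $Ge_m=G_{mm}e_m+\varphi$, where $\varphi_m=0$. For $k\ne m$ we have $\varphi_k=d_k(C_{km}G_{mm}+(C\varphi)_k)$. By (C2), $\sum_{k\ne m}|C_{km}|^2\ge c$, so $\sqrt c\,|G_{mm}|\le2\|\varphi\|$. Also $|y_k-y_m|\ge4/N$ for $k\ne m$. Hence
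\be\label{offdiag}
\frac14\le\|Ge_m\|^2=O\Bigl(\sum_{k\ne m}|G_{km}|^2\Bigr)=O(N^2\rho_m^2).
\ee
Next, by rotation invariance,
\be\label{qbound}
\|q\|\le2\sum_j|1-\lambda_j|^{-1},\qquad\EE\sum_j|1-\lambda_j|^{-p}=O\Bigl(\frac N{1-p}\Bigr)\quad(0<p<1).
\ee
These bounds show that $R$ and $Z$ are finite, and that $\EE\log^2\|q\|=O(\log^2N)$.

\subsection{From a column to a single entry}

Multiply Lemma \ref{ptolemy} by $q_{mk}q_{nl}$ and sum over $k,l$. By the Cauchy-Schwarz inequality,
\[
\rho_m^2\rho_n^2\le2q_{mn}\|q\|\,\rho_m\rho_n+2\Bigl(\sum_kq_{mk}q_{kn}\Bigr)^2 .
\]
Since $\sum_kq_{mk}q_{kn}\le\rho_m\rho_n$, it follows for $m\neq n$ that
\[
\rho_m\rho_n\le4|G_{mn}|\,\|q\|+8\sum_{k\ne m,n}|G_{mk}||G_{kn}|\le|G_{mn}|\Bigl(4\|q\|+8\sum_{k\ne m,n}X_k\Bigr).
\]
Here the $X_k$ come from Lemma \ref{onephase}, applied to the column $n$ with $B=e_m^\dagger$. Take logarithms and use (\ref{fractional}), (\ref{qbound}) and Proposition \ref{thouless}:
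\[
\EE\log(\rho_m\rho_n)\preceq\log|\Delta_{mn}|+\log N .
\]
The average over $m\ne n$ gives (\ref{one}), because $\Lambda\le0$.

\subsection{Short distances}

Put $B_m=Y-(1+1/N)y_m$, and let $\beta_{mn}\le3$ be the modulus of its $n$-th diagonal entry. By (\ref{offdiag}), $\|B_mGe_m\|=O(\rho_m)$. Define
\[
\|q\|_m^2=\sum_{n,l}\beta_{mn}^2\beta_{ml}^2\,q_{nl}^2 .
\]
For every $n$ we have $\prod_m\beta_{mn}=(1+1/N)^N-1\ge1$. Concavity of the logarithm, with the weights $q_{nl}^2/\|q\|^2$, therefore gives
\be\label{weights}
\frac1N\sum_m\log\|q\|_m\ge\log\|q\| .
\ee
Multiply Lemma \ref{ptolemy} by $\beta_{mn}\beta_{ml}$ and take the $\ell^2$ norm over $(n,l)$. As $q_{kl}\le2|G_{lk}|$, the result is
\[
q_{mk}\,\|q\|_m\le24\,\rho_m\,\|B_mGe_k\| .
\]
Now multiply by $|G_{km}|/|y_k-y_m|$, apply Lemma \ref{onephase} with $B=B_m$, and sum over $k\ne m$. With (\ref{offdiag}) we obtain
\[
\|q\|_m\,\|Ge_m\|^2=O\Bigl(\rho_m^2\sum_{k\ne m}\frac{X_k}{|y_k-y_m|}\Bigr).
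\]
Since $\sum_{k\neq m}|y_k-y_m|^{-p}=O(N\log N)$, (\ref{fractional}) applies to the last sum. Taking logarithms, averaging over $m$ and using (\ref{weights}) gives (\ref{two}).

\subsection{The spread of an eigenvector}

Let
\[
\sigma_j^2=1-|\langle\psi_j,Y\psi_j\rangle|^2=\sum_{i\ne j}|\langle\psi_i,Y\psi_j\rangle|^2=\frac12\sum_mw_{jm}\|(Y-y_m)\psi_j\|^2 .
\]
Apply Lemma \ref{averaging} to $f(\psi)=\log\bigl(2/\|(Y-y_m)\psi\|\bigr)$ and average over $m$. Concavity of the logarithm then yields
\be\label{spread}
\tfrac12(R-S)\le\frac1N\,\EE\sum_j\log\sigma_j+O(1).
\ee
In the eigenbasis of $L$,
\[
\|q\|^2=\sum_{i,j}|\langle\psi_i,Y\psi_j\rangle|^2\,\frac{|\lambda_i-\lambda_j|^2}{|1-\lambda_i|^2|1-\lambda_j|^2}.
\]
Keep a single value of $j$, and use $|1-\lambda_i|\le|\lambda_i-\lambda_j|\,(1+|1-\lambda_j|/s_j)$ for $i\ne j$. For the function $\Phi(L)=\log\|q\|$ this gives
\[
\Phi(\zeta\lambda_j^{-1}L)\ge\log\sigma_j-\log|1-\zeta|-\log\bigl(1+|1-\zeta|/s_j\bigr).
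\]
We integrate against $P_r(\zeta)$. The integral of $\log|1-\zeta|$ is $\log(1-r)$. Since $s+|1-\zeta|\le\sqrt2\,|1+s-\zeta|$ for $s>0$, the integral of the last logarithm is at most
\[
\log\Bigl(1+\frac{1-r}{s_j}\Bigr)+1\le\log(1+\log^2N)+\log\Bigl(1+\frac1{Ns_j}\Bigr)+1 .
\]
Lemma \ref{transfer}, (\ref{spacing}) and (\ref{spread}) now give (\ref{three}).

\subsection{Putting the inequalities together}

Adding (\ref{two}) and (\ref{three}) eliminates $Z$ and leaves $S\preceq R$. By (\ref{one}), $S\preceq\log N+\Lambda$. On the other hand, Proposition \ref{lower} and $T=S-2\Lambda$ give $2\log N+2\Lambda\preceq S+S(r)$, while $S(r)\preceq S$ by (\ref{monotone}). Hence
\be\label{both}
S=\log N+\Lambda+O(\log\log N),\qquad S(r)=\log N+\Lambda+O(\log\log N).
\ee
The formula for $T$ follows from (\ref{exact}).

By Lemma \ref{formfactor} and (\ref{both}),
\[
\sum_{n\ge1}\frac{K(n)}n\,r^{2n}=-\Lambda+O(\log\log N).
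\]
The Fourier series of the indicator function of an arc gives
\[
\Sigma^2(\ell)=\frac{2N}{\pi^2}\sum_{n\ge1}\frac{K(n)}{n^2}\sin^2\frac{\pi n\ell}N,
\]
so that
\[
V=\sum_{n\ge1}\frac{K(n)}n\,v_n,\qquad v_n=\frac2\pi\int_{\pi n/N}^{\pi n}\frac{\sin^2u}{u^2}\,du .
\]
Let $M=N/\log^2N$. The difference $v_n-r^{2n}$ is $O(1/n+n/M)$ for $n\le M$. It is $O(1)$ for $M<n\le N$, and $O(N/n)$ for $n>N$. By (\ref{Kbound}), the sum of $K(n)/n$ over a dyadic interval is $O(1)$. The two series therefore differ by $O(\log(N/M))=O(\log\log N)$. This completes the proof of Theorem \ref{general}.

\section{The interval exchange map}

Complex conjugation, combined with $k\mapsto-k$, replaces $\alpha$ by $-\alpha$ in (\ref{map}) and leaves $S,T,V$ unchanged. So we may assume that $aN=1+bh$ with $h\in\ZZ$. Take $\alpha=a/b-\kappa/(bN)$, $0\le\kappa<1$. Then
\[
N\alpha=h+\varepsilon,\qquad\varepsilon=\frac{1-\kappa}b\in\Bigl(0,\frac12\Bigr],
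\]
and the non-random factor in (\ref{map}) is
\[
C_{kl}=g(k-l+h),\qquad g(k)=\frac{1-e^{2\pi i\varepsilon}}{N\bigl(1-e^{2\pi i(k+\varepsilon)/N}\bigr)} .
\]

\subsection{Checking the KKS constraint}

Put $t=e^{2\pi i\alpha}$. The vectors $f_j=(y_k^j)_k$ satisfy $Cf_j=t^jf_j$ for $0\le j<N$, and $Yf_j=f_{j+1}$ with indices modulo $N$. So $YCY^{-1}C^{-1}$ differs from the scalar $t^{-1}$ by a matrix of rank one. This is the multiplicative KKS condition of \cite{FK}.

To obtain (C1) we use $Y^b$ instead of $Y$. The commutator $Y^bCY^{-b}C^{-1}$ multiplies $f_j$ by
\[
t^{-b}=e^{2\pi i\kappa/N}\quad(b\le j<N),\qquad t^{N-b}=e^{2\pi i(\varepsilon+\kappa/N)}\quad(0\le j<b).
\]
Thus $\sum_j\mu_j=\kappa+b\varepsilon=1$.

Now give the site $-hk$ the new label $k$. This is a permutation, since $-hb\equiv1\bmod N$. It does not affect $S,T,V$, it turns $Y^b$ into $Y$, and it turns $C$ into the matrix with
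\[
C_{k+1,l}=g\bigl(-h(k-l)\bigr).
\]
This matrix satisfies (C1). Its diagonal entries have modulus
\[
\frac{\sin\pi\varepsilon}{N|\sin\pi\alpha|}=O(1/N),
\]
so (C2) holds with $c=1/2$ for large $N$.

\subsection{The minors}

For $k\not\equiv0\bmod N$ put
\[
J(k)=-\log\Bigl(1-\frac{\sin^2(\pi\varepsilon/N)}{\sin^2(\pi k/N)}\Bigr).
\]
For any subset $I$ of $\ZZ/N$, Cauchy's determinant formula gives
\[
\log\bigl|\det\bigl(g(k-l)\bigr)_{k,l\in I}\bigr|=|I|\log|g(0)|+\frac12\sum_{k,l\in I,\ k\ne l}J(k-l).
\]
The identity $\prod_{k=0}^{N-1}2\sin(\pi(k+\varepsilon)/N)=2\sin\pi\varepsilon$ gives $\log|g(0)|=-\frac12\sum_{k\ne0}J(k)$. Hence, if $I$ is the cyclic interval $n,\dots,m-1$,
\[
\log|\Delta_{mn}|=-\frac12\sum_{k\in I,\ l\notin I}J\bigl(h(k-l)\bigr).
\]
If $l-k\equiv e$ with $0<e<N$, then exactly $e(N-e)$ cyclic intervals contain $k$ but not $l$. Substituting $e\equiv bk$, and writing braces for the fractional part, we find
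\[
\Lambda=-\frac1{2N}\sum_{e=1}^{N-1}e(N-e)J(he)=-\frac N2\sum_{k=1}^{N-1}\Bigl\{\frac{bk}N\Bigr\}\Bigl(1-\Bigl\{\frac{bk}N\Bigr\}\Bigr)J(k).
\]
The last summand is symmetric under $k\mapsto N-k$. For $1\le k\le N/2$ we have $J(k)=\varepsilon^2/k^2+O(k^{-4}+N^{-2})$. So the terms with $N/(2b)<k\le N/2$ contribute $O(1)$, and
\[
\Lambda=-\sum_{k\le N/(2b)}bk\Bigl(1-\frac{bk}N\Bigr)J(k)+O(1)=-\frac{(1-\kappa)^2}b\log N+O(1).
\]
Theorem \ref{main} now follows from Theorem \ref{general}.

\medskip\noindent\textbf{Remark.} If $\alpha=a/b$ and $aN\equiv\pm s\bmod b$ with $2\le s\le b/2$, the same calculation, with $Y^{\pm b}$, gives $\sum\mu_j=s$. The proof of Proposition \ref{lorentz} then allows $Q$ to have $s$ negative directions, and the proofs of Lemmas \ref{ptolemy} and \ref{flux} no longer apply. The condition $s=1$, which gives the Lorentzian signature, is the one under which the semi-Poisson law was predicted in \cite{BS}.

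\end{document}
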